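# Normalized Shintani L-functions of arbitrary number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirose expressed the Hecke L-functions of a totally real field as diagonals of entire functions of several variables, built from cones, that satisfy a functional equation. We prove this for every number field and every Hecke character. As a consequence, Hecke's functional equation follows from duality of cones for all number fields.

## 1. Introduction

### Previous results

Hirose and Sato [HS] defined the normalized Shintani L-function of a cone with real embeddings and proved its functional equation. For a Hecke character $\chi$ of a **totally real** field, Hirose [H, §4.5] summed these functions over a fan. The sum is entire, has one variable for each infinite place, satisfies a functional equation and vanishes on the hyperplanes of trivial zeros. Its diagonal is $L(z,\chi)$ times two auxiliary Euler factors. Hirose deduced Hecke's functional equation for totally real fields. Colmez [C] gives a related integral representation, also for totally real fields.

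For fields with complex places, cone decompositions are known by work of Shintani [Sh], Espinoza–Friedman [EF] and Bekki [B]. Sato [Sa] studies two-variable cone series of imaginary quadratic fields. As noted in [EF, §1], Shintani's series do not in general satisfy a functional equation of the usual kind. To my knowledge, Hirose's theorem was not known for any field with a complex place.

### Notation

Let $K$ be any number field, of degree $n$, with $r=r_1+r_2$ infinite places. Let $\mathcal C$ be the set of complex places, and put $d_v=[K_v:\mathbb R]$. Fix an orientation of $K_{\mathbb R}=\prod_vK_v$.

Fourier transforms use the trace form and self-dual measures. The additive character is $e^{-2\pi ix}$ on $\mathbb R$, and on the finite adeles it is the character extending $e^{2\pi ix}$ on $\mathbb Q$. The letter $\Phi$ denotes a Schwartz–Bruhat function on the finite adeles of $K$.

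A *weight* is a tuple $k=(k_v)$ with $k_v\in\{0,1\}$ at real places and $k_v\in\mathbb Z$ at complex places. Negating its complex entries gives $k^*$. Put $|k|=\sum|k_v|$ and, for $s\in\mathbb C^r$,
$$\omega_{k,s}(x)=\prod_v\Big(\frac{x_v}{|x_v|}\Big)^{-k_v}|x_v|^{-d_vs_v},\qquad \Gamma_k(s)=\prod_v\Gamma_v(s_v).$$
Here $\Gamma_v(s)$ is $\Gamma_{\mathbb R}(s+k_v)$ for real $v$ and $\Gamma_{\mathbb C}(s+|k_v|/2)$ for complex $v$, where $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\mathbb C}(s)=2(2\pi)^{-s}\Gamma(s)$. We identify $z\in\mathbb C$ with $(z,\dots,z)$.

### New results

In §2 we define *thin* pairs $(\Lambda,\theta)$, consisting of a cone and angles $\theta\in\mathbb R^{\mathcal C}$. To each we attach an explicit function $L_k(s,\Phi,\Lambda,\theta)$. If $K$ is totally real, thinness imposes no condition and $L_k$ is Hirose's function. Write $\Lambda^*$ for the dual cone and put $\theta^*=-\theta-\pi/2$.

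**Theorem A.** Let $(\Lambda,\theta)$ be thin and let $\Phi$ be regular for $\Lambda$. Then $\Gamma_k(s)L_k(s,\Phi,\Lambda,\theta)$ is entire on $\mathbb C^r$, and
$$\Gamma_k(1-s)L_{k^*}(1-s,\hat\Phi,\Lambda^*,\theta^*)=i^{|k|}\,\Gamma_k(s)L_k(s,\Phi,\Lambda,\theta).$$

A *thin fan* is a finite integral combination of thin pairs. We extend $L_k$ and duality to thin fans by linearity.

Let $E\subset O_K^\times$ be a torsion-free subgroup of finite index consisting of totally positive units. When $\Phi\omega_{k,s}$ is $E$-invariant, put
$$H_k(s,\Phi)=\sum_{x\in K^\times/E}\Phi(x)\omega_{k,s}(x).$$
Invariance persists along the line $s+z$, and the series converges for large $\Re z$. We continue it analytically along this line.

**Theorem B.** There are a thin fan $D$ and a finite set $T$ of cones, depending only on $K$ and $E$, with the following property. If $\Phi$ is regular for all cones in $T$ and $\Phi\omega_{k,s}$ is $E$-invariant, then
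$$L_k(s,\Phi,D)=H_k(s,\Phi),\qquad L_{k^*}(1-s,\hat\Phi,D^*)=H_{k^*}(1-s,\hat\Phi).$$

Let $\chi$ be a primitive unitary Hecke character of conductor $\mathfrak m$, and let $\mathfrak d$ be the different. Define $k$ and $\eta\in(i\mathbb R)^r$ by $\chi((x))=\omega_{k,\eta}(x)$ for $x\equiv1\bmod^\times\mathfrak m$.

**Theorem C.** Let $\mathfrak p,\mathfrak q$ be primes of degree one whose norms are distinct and lie outside a certain finite set. Put
$$\mathcal E(z)=(1-\chi(\mathfrak p)N\mathfrak p^{1-z})(1-\chi(\mathfrak q)N\mathfrak q^{-z}).$$
The finite sums $F,F^*$ of cone functions defined in (11) are entire on $\mathbb C^r$ and satisfy the following.

1. $F(z)=\mathcal E(z)L(z,\chi)$ and $F^*(1-z)=c_\chi N(\mathfrak{md})^{1-z}\mathcal E(z)L(1-z,\bar\chi)$, where $c_\chi$ is a normalized Gauss sum.
2. $\Gamma_k(1-s-\eta)F^*(1-s)=i^{|k|}\Gamma_k(s+\eta)F(s)$.
3. $F$ vanishes on every polar hyperplane of $\Gamma_k(s+\eta)$.

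If $\chi$ is not a power of the norm, the factor $\mathcal E$ can be removed: a finite combination of these functions, with coefficients entire in $\langle s\rangle=\frac1n\sum d_vs_v$, satisfies 1–3 with $\mathcal E=1$.

As in [H], the content lies in the construction. Once Hecke's theorem is known, it is easy to write down some function with properties 1–3. Here the functional equation holds **for each cone separately**. Assertions 1 and 2 then prove Hecke's functional equation without theta functions or Poisson summation.

## 2. The L-function of a thin cone

### Generating functions

A *cone* is a tuple $\Lambda=(u_1,\dots,u_n)$ in $K^\times$. It is *degenerate* if the $u_j$ are linearly dependent. Otherwise $C(\Lambda)=\sum\mathbb R_{>0}u_j$, and $\Lambda^*$ is the trace-dual basis.

Following [H], $\Phi$ is *regular* for a nondegenerate $\Lambda$ if two conditions hold. It vanishes on the adelic hyperplanes spanned by $n-1$ of the $u_j$ (the *walls*), and it has integral zero on every adelic line parallel to some $u_j$. For such $\Phi$ put
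$$f_{\Phi,\Lambda}(t)=\operatorname{sgn}\det\Lambda\sum_{x\in K\cap C(\Lambda)}\Phi(x)e^{-2\pi\operatorname{Tr}(xt)},$$
continued as a rational function of exponentials. For degenerate cones put $f_{\Phi,\Lambda}=0$.

We use three facts from [H, §§2.2, 2.3, 3.5], where they are proved for an arbitrary rational vector space.

**(F1)** In the coordinates $z_j=\operatorname{Tr}(u_jt)$, the function $f_{\Phi,\Lambda}$ is a finite sum of products of one-variable functions $P(e^{-cz_j})/(1-e^{-cmz_j})$. Here $c>0$, and $P$ is a polynomial of degree $<m$ vanishing at $0$ and $1$. Hence $f_{\Phi,\Lambda}$ and its derivatives are holomorphic near the set $\{|\Im z_j|\le|\Re z_j|\text{ for all }j\}$ and decay exponentially on it.

**(F2)** $\hat\Phi$ is regular for $\Lambda^*$, and $f_{\hat\Phi,\Lambda^*}=i^{r_1}\hat f_{\Phi,\Lambda}$. The constant in [H] is $i^n$, for the dual orientation. Ours differs because $\operatorname{sgn}\det\Lambda^*=(-1)^{r_2}\operatorname{sgn}\det\Lambda$.

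**(F3)** The map $\Lambda\mapsto f_{\Phi,\Lambda}$ kills a boundary $\sum_j(-1)^j(u_0,\dots,\widehat{u_j},\dots,u_n)$ if $\Phi$ is regular for its nondegenerate terms. Indeed, changing signs of generators does not change $f$, so all $u_j$ may be put in an open half-space. The signed characteristic functions then cancel off the walls.

### Thinness

Given $\theta$, use the following coordinates at a complex place:
$$x_v=e^{i\theta_v}(p_v+iq_v),\qquad t_v=\tfrac12e^{-i\theta_v}(a_v-ic_v).$$
For any $w$ we then have
$$\operatorname{Tr}(x_vt_v)=p_va_v+q_vc_v=(p_v+wq_v)a_v+q_v(c_v-wa_v).\tag{1}$$

Let $\Lambda$ be a basis of $K_{\mathbb R}$, let $S\subset\mathcal C$, and let $w\in\mathbb C^S$. Let $U_S(w)$ be the matrix whose $j$th column lists these coordinates of $u_j$:
$$x_v\ \ (v\text{ real}),\qquad x_v,\ \bar x_v\ \ (v\in\mathcal C\setminus S),\qquad p_v+w_vq_v,\ q_v\ \ (v\in S).$$
Call $(\Lambda,\theta)$ *$S$-thin* if every minor $\Delta$ of $U_S$, of every size, satisfies
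$$\Delta(0)\ne0,\qquad\Big|\frac{\Delta(w)}{\Delta(0)}-1\Big|<\frac1{3n}\quad\text{when all }|w_v|\le1.\tag{2}$$
For $S=\emptyset$ we impose no condition. *Thin* means $S$-thin for all $S$.

Thinness is preserved by $(\Lambda,\theta)\mapsto(x\Lambda,\theta+\arg x)$ for $x\in K_{\mathbb R}^\times$. It is also preserved by duality. Indeed, the $(p,q)$-coordinates of $t_v$ for the angle $\theta_v^*$ are $(c_v/2,a_v/2)$. By (1), the matrix of $(\Lambda^*,\theta^*)$ at $-w$ is therefore the inverse transpose of $U_S(w)$, up to permuting and scaling rows. Since $\det U_S$ is constant, Jacobi's formula for complementary minors gives (2).

### A continuation lemma

Put $G(\lambda)=(2\pi)^{-\lambda}\Gamma(\lambda)$, and at complex places put $\alpha_v=s_v+k_v/2$ and $\beta_v=s_v-k_v/2$. Define
$$P^\pm_\lambda(\varphi)=\frac1{G(\lambda)}\int_0^\infty\varphi(\pm t)t^{\lambda-1}dt,\qquad R_v(\varphi)=\frac1{G(\alpha_v)G(\beta_v)}\int_{\mathbb C}\varphi(t)t^{\alpha_v-1}\bar t^{\,\beta_v-1}dt.$$
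Integration by parts gives
$$P_\lambda^\pm(\varphi)=\mp(2\pi)^{-1}P^\pm_{\lambda+1}(\varphi'),\qquad R_v|_{s_v}(\varphi)=(2\pi)^{-2}R_v|_{s_v+1}(\partial\bar\partial\varphi).\tag{3}$$
Thus both are entire families of tempered distributions. The distribution $P_0^+$ is evaluation at $0$, and $P^-_{-m}=(-1)^mP^+_{-m}$ for integers $m\ge0$. We write $P^\pm_\lambda[\ell]$ for $P_\lambda^\pm$ acting in the coordinate $\ell$.

**Lemma 1.** Let $(\Lambda,\theta)$ be $S$-thin and let $f=f_{\Phi,\Lambda}$. For real $w$, let $T_w$ be the tensor product of the $R_v$ for $v\in\mathcal C\setminus S$ and of one distribution $P_\lambda^\pm$ in each of the coordinates
$$t_v\ \ (v\text{ real}),\qquad a_v,\ c_v-w_va_v\ \ (v\in S),$$
with independent exponents. Then $T_w(f)$ extends holomorphically in $w$ to a polydisc $\Omega$ of radius $>1$, and the extension is entire in the exponents.

*Proof.* We may assume $S\neq\emptyset$. Choose $\Omega$ on which (2) still holds, and identify $K_{\mathbb R}$ with $\mathbb R^n$ through the $z_j$.

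Consider $2n$ linear forms $\ell_j^w$: the coordinates in the statement, the forms $t_v,\bar t_v$ for $v\in\mathcal C\setminus S$, and $z_1,\dots,z_n$. For a set $I$ of $n$ indices let $\Delta_I(w)$ be the determinant of the corresponding forms. By (1), each $\Delta_I$ is a nonzero constant times a minor of $U_S$, possibly the empty minor. So it satisfies (2).

For $z\in\mathbb R^n\setminus0$, let $\Psi_{I,w}(z)\in\mathbb C^n$ solve $\ell_i^w(\Psi_{I,w}(z))=\ell_i^0(z)$ for $i\in I$. Put
$$W_I(z)=\frac{|\Delta_I(0)|^2\prod_{j\notin I}|\ell_j^0(z)|^2}{\sum_J|\Delta_J(0)|^2\prod_{j\notin J}|\ell_j^0(z)|^2},\qquad\Psi_w=\sum_IW_I\Psi_{I,w}.$$
The denominator is positive, since at most $n-1$ of the forms vanish at $z$. Thus $\Psi_w$ is smooth, homogeneous of degree one in $z$, and holomorphic in $w$.

For $j\notin I$ and $i\in I$, write $I'=(I\setminus\{i\})\cup\{j\}$. Cramer's rule gives $\ell_j^w=\sum_{i\in I}\pm(\Delta_{I'}/\Delta_I)(w)\,\ell_i^w$. By (2), each coefficient differs from its value at $w=0$ by a relative error of at most $2/(3n-1)\le1/n$. Moreover
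$$W_I\,|\Delta_{I'}(0)/\Delta_I(0)|\,|\ell_i^0(z)|=\sqrt{W_IW_{I'}}\,|\ell_j^0(z)|.$$
It follows that
$$|\ell_j^w(\Psi_wz)-\ell_j^0(z)|\le\frac{|\ell_j^0(z)|}n\sum_{I\not\ni j}\sum_{i\in I}\frac{W_I+W_{I'}}2=\frac12|\ell_j^0(z)|.\tag{4}$$
So the ratios $\rho_j=\ell_j^w(\Psi_wz)/\ell_j^0(z)$ satisfy $|\rho_j-1|\le1/2$.

Suppose first that the exponents $\lambda_1,\dots,\lambda_n$, which include the $\alpha_v,\beta_v$ of the factors $R_v$, have large real parts. Then $T_0$ has a continuous density $T_0(z)$. Consider
$$\int_{\mathbb R^n}f(\Psi_wz)\,T_0(z)\prod_{j\le n}\rho_j^{\lambda_j-1}\,\det\Psi_w'(z)\,dz,$$
with principal powers. The Jacobian is bounded, locally uniformly in $w$. By (F1) and by (4) for the forms $z_j$, the function $f(\Psi_wz)$ is defined and decays exponentially. Hence the integral is holomorphic in $w$ and in the exponents.

For real $w$ the set of forms is stable under conjugation, so $\Psi_w$ maps $\mathbb R^n$ to itself. By (4) it satisfies $\|\Psi_wz-z\|\le\|z\|/2$, so it is proper of degree one. By the change of variables formula with degree, the integral equals $T_w(f)$.

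Finally, (3) extends the result to all exponents. The derivatives that occur are combinations of the $\partial/\partial z_j$ with coefficients polynomial in $w$, and (F1) applies to all derivatives of $f$. ∎

### The definition

Let $g$ assign a sign to each real place and each place in $S$. Using Lemma 1, put
$$M_S^g(w)=\Big(\bigotimes_{v\text{ real}}P^{g_v}_{s_v}[t_v]\otimes\bigotimes_{v\in S}\big(P^{g_v}_{2s_v}[a_v]\otimes P_0^+[c_v-w_va_v]\big)\otimes\bigotimes_{v\in\mathcal C\setminus S}R_v\Big)(f_{\Phi,\Lambda}).$$
For large $\Re s_v$ define
$$L_S^g=\prod_{v\text{ real}}g_v^{k_v+1}\int_{[0,1]^S}M_S^g\big((i(2\xi_v-1))_v\big)\prod_{v\in S}\frac{g_v^{k_v}e^{-ik_v\theta_v}\Gamma(2s_v)}{2\Gamma(\alpha_v)\Gamma(\beta_v)}\xi_v^{\alpha_v-1}(1-\xi_v)^{\beta_v-1}d\xi_v.\tag{5}$$
This needs only $S$-thinness. For degenerate cones put $L_S^g=0$.

Let $L_S=\sum_gL_S^g$ and $\psi=\Gamma'/\Gamma$. The *normalized Shintani L-function* of a thin pair is
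$$\boxed{L_k(s,\Phi,\Lambda,\theta)=\sum_{S\subset\mathcal C}L_S\prod_{v\in\mathcal C\setminus S}h_v,\qquad h_v=\frac{\psi(\alpha_v)+\psi(\beta_v)}{4\pi}.}$$

The term $L_{\mathcal C}$ generalizes Shintani's Dirichlet series, as (9) below shows. The other terms correct it by digamma multiples of Tate's local integrals. The integral along an imaginary segment in (5) is analogous to the transverse Poisson transform of Bruggeman–Lewis–Zagier [BLZ].

## 3. Proof of Theorem A

We replace the coordinates $p\pm iq$ at a complex place by the real coordinates $p\pm\delta q$, prove a functional equation for them, and rotate $\delta$ to $i$.

A star on a local object means that $(s,k,\theta)$ is replaced by $(1-s,k^*,\theta^*)$. Put $\gamma_v=i^{|k_v|}\Gamma_v(s_v)/\Gamma_v(1-s_v)$. We use the classical formula
$$P^\pm_{1-\lambda}(\hat\varphi)=G(\lambda)\big(i^{\lambda-1}P_\lambda^\pm+i^{1-\lambda}P_\lambda^\mp\big)(\varphi),\qquad i^\lambda=e^{i\pi\lambda/2}.\tag{6}$$

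**Real places.** Summing over $g_v$ gives the distribution $Z_v=P_{s_v}^+-(-1)^{k_v}P_{s_v}^-$. By (6), $Z_v^*(\hat\varphi)=i^{-1}\gamma_vZ_v(\varphi)$.

**Complex places.** We drop the index $v$. For $\delta>0$ put $t_1=(a+c/\delta)/2$ and $t_2=(a-c/\delta)/2$. Let $Q^{gg'}=P_\alpha^g[t_1]\otimes P_\beta^{g'}[t_2]$, and define
$$A=Q^{++}+(-1)^kQ^{--},\qquad B=Q^{+-}+(-1)^kQ^{-+},$$
$$I_\delta=\tfrac12e^{-ik\theta}A,\qquad R_\delta=ie^{-ik\theta}(A-e^{i\pi\beta}B).$$
These families are entire in $s$. We need four properties.

(i) The substitution $t_1=a\xi$, $t_2=a(1-\xi)$ shows that $I_\delta$ is the local operation in (5), summed over $g_v$, with $i(2\xi-1)$ replaced by $\delta(2\xi-1)$.

(ii) For large $\Re s$, a comparison on the four quadrants gives
$$R_\delta(\varphi)=\frac{ie^{-ik\theta}}{2\delta\,G(\alpha)G(\beta)}\int_{\mathbb R^2}\varphi\;t_1^k(t_1t_2)^{\beta-1}\,da\,dc,\qquad0\le\arg(t_1t_2)\le\pi.$$
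Since $4t_1t_2=a^2-c^2/\delta^2$, the right side is continuous for $\delta\ne0$ with $0\le\arg\delta\le\pi/2$, and holomorphic in the interior. At $\delta=i$ it equals $R_v(\varphi)$.

(iii) If $\alpha$ or $\beta$ is a nonpositive integer, then $P^-_{-m}=(-1)^mP^+_{-m}$ gives $R_\delta=0$. Thus $R_\delta$ vanishes at the poles of $h_v$, all of which are simple.

(iv) We have
$$I_\delta^*(\hat\varphi)=(\delta/i)^{2s-1}\gamma_v\big(I_\delta-\tfrac12\cot(\pi\beta)R_\delta\big)(\varphi),\qquad R_\delta^*(\hat\varphi)=(\delta/i)^{2s-1}\gamma_vR_\delta(\varphi).\tag{7}$$

To verify (7), let $t_1^*,t_2^*$ be the coordinates for the angle $\theta^*$. The trace pairing is $\delta(t_1t_1^*-t_2t_2^*)$, and the self-dual measure is $\delta\,dt_1dt_2$. Applying (6) in both variables gives
$$A^*(\hat\varphi)=C\,(A-\cos(\pi\beta)B)(\varphi),\qquad B^*(\hat\varphi)=C\,(B-\cos(\pi\beta)A)(\varphi),$$
where $C=2i^k\delta^{2s-1}G(\alpha)G(\beta)$. This yields both identities in (7) with the common factor $i^{1-k}Ce^{-i\pi\beta}\sin\pi\beta$.

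By the reflection formula $2\sin(\pi\beta)G(\beta)G(1-\beta)=1$, that factor is $(\delta/i)^{2s-1}i^kG(\alpha)/G(1-\beta)$. For $k\ge0$ this is $(\delta/i)^{2s-1}\gamma_v$. For $k<0$ use $G(\alpha)/G(1-\beta)=(-1)^kG(\beta)/G(1-\alpha)$.

**Lemma 2.** Let $(\Lambda,\theta)$ be thin. For $\delta\in(0,1)^{\mathcal C}$ put
$$L_S(\delta;s)=\Big(\bigotimes_{v\text{ real}}Z_v\otimes\bigotimes_{v\in S}I_{\delta_v}\otimes\bigotimes_{v\in\mathcal C\setminus S}R_{\delta_v}\Big)(f_{\Phi,\Lambda}).$$
This extends holomorphically to all $s\in\mathbb C^r$ and to all $\delta_v$ in a disc of radius $>1$ slit along $(-\infty,0]$. Its value at $\delta=(i,\dots,i)$ is $L_S$.

*Proof.* Put $J_\delta(\varphi)=I_\delta^*(\hat\varphi)$. By (7), $R_\delta$ is a combination of $I_\delta$ and $\delta^{1-2s}J_\delta$, with coefficients meromorphic in $s$ alone.

By (i), $I_\delta$ is an average over $w=\delta(2\xi-1)$, against a beta density, of distributions covered by Lemma 1. The same holds for $J_\delta$. Indeed, on the line $c^*=wa^*$ the trace pairing is $a^*(c+wa)/2$. So by (6), the result of applying $P^\pm_{2-2s}$ to $\hat\varphi$ along that line is a combination of the values $(P_1^\pm[a]\otimes P_{2s-1}^\pm[c+wa])(\varphi)$, with coefficients meromorphic in $s$ alone.

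Lemma 1, applied with all of $\mathcal C$, now continues $L_S(\delta;s)$ meromorphically to the stated domain. The only possible poles are hyperplanes $s_v=\text{const}$. The polar coefficients are holomorphic in $\delta$ and vanish for real $\delta$, so they vanish identically.

To find the value at $i$, take $\Re s_v$ large. First rotate the $\delta_v$ with $v\notin S$, one at a time. By (ii) and uniqueness from boundary values, this replaces $R_{\delta_v}$ by $R_v$. Then rotate the remaining $\delta_v$. By (i) and Lemma 1 for $S$, the result is (5) summed over $g$. ∎

By Lemma 2 and (iii), $L_S$ is entire and vanishes on the polar hyperplanes of $h_v$ for each $v\in\mathcal C\setminus S$. Hence $L_k$ is entire.

Let $L_S^*$ denote $L_S$ for the data $(k^*,1-s,\hat\Phi,\Lambda^*,\theta^*)$. Combine (F2), the identity at the real places and (7) for real $\delta$, and then continue to $\delta=i$. This gives
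$$L_S^*=\Big(\prod_v\gamma_v\Big)\sum_{S'\subset S}L_{S'}\prod_{v\in S\setminus S'}\big(-\tfrac12\cot\pi\beta_v\big).\tag{8}$$
The formula $\psi(1-x)-\psi(x)=\pi\cot\pi x$ gives $h_v^*-\frac12\cot\pi\beta_v=h_v$. Multiplying (8) by $\prod_{v\in\mathcal C\setminus S}h_v^*$ and summing over $S$ therefore proves the functional equation.

The functions $\Gamma_k(s)$ and $\Gamma_k(1-s)$ have no polar hyperplane in common. So both sides of the functional equation are entire. ∎

## 4. Construction of a thin fan

The group $\Pi=\exp^{-1}(E)$ is a lattice of rank $n-1$ in $\mathfrak h=\ker\operatorname{Tr}\subset K_{\mathbb R}$. Since $E$ is torsion-free, $\Pi$ has a basis containing the vectors $b_v=2\pi i\,1_v$ for $v\in\mathcal C$.

Triangulate $\mathfrak h$ by the *chambers*
$$(m,\ m+e_1,\ \dots,\ m+e_1+\dots+e_{n-1}),$$
where $m\in\Pi$ and $e_1,\dots,e_{n-1}$ is any ordering of this basis. Every chamber has exactly one edge equal to a given $b_v$. For an ordered simplex $\sigma=(m_1,\dots,m_n)$ in $\mathfrak h$, put $o(\sigma)=\operatorname{sgn}\det(1+m_1,\dots,1+m_n)$.

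Let $\iota\in K_{\mathbb R}$ have component $1$ at real places and $i$ at complex places. Call an element of $K_{\mathbb R}^\times$ *almost positive* if its real components are positive and its complex components have argument in $(-\frac1{10},\frac1{10})$.

**Proposition 3.** There are an integer $N\ge1$, angles $\theta(\sigma)$ for the chambers, and $K^\times$-valued functions

- $u$, $u^g$ and $u^v$ on vertices,
- $y$ and $y^g$ on simplices of all dimensions,

indexed by $g\in\{\pm1\}^r$ and $v\in\mathcal C$, with the following properties.

(a) For $e\in\Pi$, translation by $Ne$ multiplies $u,u^g,u^v$ by $\exp e$, multiplies $y,y^g$ by $\exp(-e)$, and adds $\Im e$ to $\theta$.

(b) Let $m$ be a vertex and $\tau$ a face of a chamber $\sigma$. Then $\theta(\sigma)$ is within $\frac1{10}$ of $\Im m/N$. The elements $g\,u^g(m)\exp(-m/N)$ and $g\iota\,y^g(\tau)\exp(m/N)$ are almost positive.

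(c) We have $u^v(m+b_v)=u^v(m)$. If $m\in\tau$ and $\tau$ is not a chamber, then $\operatorname{Tr}(y(\tau)u(m))=0$.

(d) For every chamber $\sigma$:

- any $n$ of the $2n$ vectors $u(m),u^g(m)$ with $m\in\sigma$ form a thin basis for $\theta(\sigma)$;
- any $n$ of the $2n-1$ vectors $u(m),u^v(m)$ with $m\in\sigma$, the repeated one listed once, form an $S$-thin basis for $\theta(\sigma)$ whenever $v\notin S$;
- for every complete flag of faces $\tau_1\subset\dots\subset\tau_n=\sigma$, any $n$ of the $2n$ vectors $y(\tau_j),y^g(\tau_j)$ form a thin basis for $\theta(\sigma)^*$.

*Proof.* Let $\kappa_N$ divide the imaginary parts of all complex coordinates by $N$. This map is self-adjoint for the trace form. As $N\to\infty$, the operator $\kappa_N^{-1}\exp(e/N)\kappa_N$ tends to an operator $\nu(e)$. It is the identity at real places and the shear $(p,q)\mapsto(p,q+p\,\Im e_v)$ at a complex place $v$.

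*Step 1: a generic limit configuration.* Choose vectors in $K_{\mathbb R}$ as follows.

- The $\tilde u(m)$ and $\tilde u^g(m)$ are equivariant for $2\Pi$ acting through $\nu$.
- The $\tilde u^v(m)$ have zero $v$-component and are equivariant for $2\Pi+\mathbb Zb_v$.
- The $\tilde y(\tau)$ and $\tilde y^g(\tau)$ are equivariant for the contragredient action of $2\Pi$, and $\tilde y$ satisfies the orthogonality in (c).

We also require the $v$-components of $\tilde u^g$ and $\iota\tilde y^g$ to have real part of sign $g_v$. This is an open condition preserved by the actions.

Distinct faces of a chamber are inequivalent modulo $2\Pi$. Its vertices are inequivalent modulo $2\Pi+\mathbb Zb_v$, apart from the pair differing by $b_v$. So the vectors attached to one chamber vary independently, subject only to the listed constraints.

Call a minor of a tuple of the second kind in (d) *exceptional* if it has more rows at the place $v$ than columns coming from $u$. Write the limit tuples in the coordinates given by real and imaginary parts. Then no nonexceptional minor vanishes identically.

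This is clear for tuples of the first two kinds. For the third kind, $\tilde y(\tau_j)$ ranges over a space of dimension $n-j$ when $j<n$. Choosing these vectors in decreasing order of $j$, and the unconstrained vectors last, makes the tuple independent. The variety of configurations is irreducible and stable under $GL_n(\mathbb R)$, so none of its minors vanishes identically.

There are finitely many chambers modulo $2\Pi$. We can therefore fix a choice for which all nonexceptional minors are nonzero on a set of representative chambers.

*Step 2: squeezing.* Let $N$ be even. On fixed orbit representatives put
$$u=\kappa_N\tilde u,\qquad u^g=\kappa_N\tilde u^g,\qquad u^v=\kappa_N\tilde u^v,\qquad y^g=\kappa_N^{-1}\tilde y^g.$$
Extend equivariantly, with $e$ acting by $\exp(e/N)$ on the $u$'s and by $\exp(-e/N)$ on the $y$'s. Then $\kappa_N^{-1}u(m)\to\tilde u(m)$ for every fixed $m$, and similarly for the other families.

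The orthogonal complements converge as well. So on representatives we can choose $y(\tau)$ satisfying (c) with $\kappa_Ny(\tau)\to\tilde y(\tau)$, and extend it in the same way. Put $\theta(\sigma+e)=\Im e/N$ for representative chambers $\sigma$ and $e\in2\Pi$.

Now (a) and (c) hold, and (b) holds for large $N$. On a representative chamber, the rows of $U_S(w)$ at a complex place have the form
$$p+wq/N,\quad q/N\qquad\text{or}\qquad p+iq/N,\quad p-iq/N,$$
where $p,q$ converge to rows from Step 1. For the $y$'s the same holds after rescaling rows.

Hence every nonexceptional minor, multiplied by a suitable power of $N$, converges to a nonzero constant, uniformly on the unit polydisc. It therefore satisfies (2) for large $N$. By equivariance this holds on all chambers. Fix such an $N$.

*Step 3: the exceptional minors.* Number the orbits of vertices under $N\Pi+\mathbb Zb_v$ by $j=1,2,\dots$. Give $u^v$ the $v$-component $\lambda^j\zeta_j$ on a representative of the $j$th orbit, and extend by (a) and (c). Here the $\zeta_j\in\mathbb C^\times$ are generic and $\lambda>0$ is small. The nonexceptional minors still satisfy (2).

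Expand an exceptional minor along its one or two rows at $v$. These rows do not involve $w$, because $v\notin S$. The cofactors have no row at $v$, so they satisfy (2).

Exactly one term of the expansion has the lowest order in $\lambda$. It assigns to the rows at $v$ all the $u$-columns and the $u^v$-columns of smallest index. Its coefficient is nonzero for generic $\zeta_j$. So the minor satisfies (2) for small $\lambda$.

*Step 4: rationality.* Conditions (b) and (d) are open and finite in number modulo $N\Pi$. Replace $u,u^g,u^v,y^g$ on orbit representatives by nearby elements of $K$, and extend by (a) and (c). The subspaces prescribed for $y(\tau)$ by (c) are then rational, so $y$ can be approximated rationally too. ∎

Writing $u(\sigma)$ for the tuple of values of $u$ at the vertices of $\sigma$, we define
$$D=\sum_{\sigma\bmod N\Pi}o(\sigma)\,\big(u(\sigma),\theta(\sigma)\big),$$
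where $\sigma$ runs over a fixed set of representative chambers.

## 5. Proof of Theorem B

**Lemma 4.** Let $(\Lambda,\theta)$ be $S$-thin and let all $\Re s_v$ be large.

1. If $\Phi\omega_{k,s}$ is $E$-invariant and $\varepsilon\in E$, then $L_S^g$ takes the same value on $(\varepsilon\Lambda,\theta+\arg\varepsilon)$ as on $(\Lambda,\theta)$.
2. If $(\Lambda,\theta+\phi)$ is also $S$-thin and all $|\phi_v|\le\pi/4$, then $L_S^g$ takes the same value on it as on $(\Lambda,\theta)$.

*Proof.* The first assertion follows from $f_{\Phi,\varepsilon\Lambda}(t)=f_{\Phi(\varepsilon\cdot),\Lambda}(\varepsilon t)$ and the homogeneity of the distributions.

For the second, at each $v\in S$ put $j(w)=\cos\phi-w\sin\phi$ and $\mu(w)=(w\cos\phi+\sin\phi)/j(w)$. Then
$$e^{\pm i\phi}(1\pm iw)=j(w)(1\pm i\mu(w)),\qquad\mu'=j^{-2}.$$
By homogeneity, $M_S^g$ for the angle $\theta+\phi$ equals $\prod_vj(w_v)^{-2s_v}M_S^g(\mu(w))$ for small real $w$. This identity continues along the product of the segments $[-i,i]$, because $\mu$ maps $[-i,i]$ to an arc from $-i$ to $i$ in the closed unit disc.

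In (5) we have $\xi=(1-iw)/2$ and $1-\xi=(1+iw)/2$. The displayed identities show that the integrand for $\theta+\phi$ is the pullback under $\mu$ of the integrand for $\theta$. Cauchy's theorem in each variable finishes the proof. ∎

Only finitely many cones and relations, up to the action of $E$, occur in the rest of this section. Let $T$ consist of the nondegenerate cones involved and their duals. By the assumed invariance, regularity passes to $E$-translates. By analytic continuation along the line $s+z$, we may take $\Re s_v$ large.

**A homotopy principle.** Let $u'$ be one of the $u^g$, or let $u'=u^v$ with $v\notin S$. Then the sum
$$\sum_\sigma o(\sigma)L_S^g(u(\sigma),\theta(\sigma))$$
does not change when $u$ is replaced by $u'$.

To see this, give $(\mathfrak h/N\Pi)\times[0,1]$ the standard prism triangulation, and label its two ends by $u$ and $u'$. To each $(n-1)$-simplex assign the value of $L_S^g$ on its labels, using the angle of any chamber over which it lies. By (d), each such tuple is $S$-thin or has a repeated vector. By Lemma 4, the value is well defined. By (F3) and uniqueness of analytic continuation, this cochain is a cocycle. The two ends are homologous, so it takes the same value on them.

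The same argument applies to $y$ and $y^g$, viewed as labellings of the barycentric subdivision.

**The correction terms vanish.** Let $S\ne\mathcal C$ and choose $v\in\mathcal C\setminus S$. Every cone $u^v(\sigma)$ has a repeated vector. The homotopy principle therefore gives $L_S(D)=0$.

**The main term.** Fix $g\in\{\pm1\}^r$, put $\operatorname{sg}(g)=\prod_{v\text{ real}}g_v$, and replace $u$ by $u^g$. Let $\Lambda=u^g(\sigma)$. By (b), every $x\in C(\Lambda)$ satisfies $g_vx_v>0$ at real places and $|q_v|<g_vp_v/2$ at complex places. Termwise integration gives
$$M_{\mathcal C}^g(w)=\operatorname{sgn}\det\Lambda\sum_{x\in K\cap C(\Lambda)}\Phi(x)\prod_{v\text{ real}}|x_v|^{-s_v}\prod_{v\in\mathcal C}\big(g_v(p_v+w_vq_v)\big)^{-2s_v},$$
first for real $w$ and then on the unit polydisc. For $X,Y$ in the right half-plane we have Euler's integral
$$\frac{\Gamma(\alpha+\beta)}{\Gamma(\alpha)\Gamma(\beta)}\int_0^1\frac{\xi^{\alpha-1}(1-\xi)^{\beta-1}\,d\xi}{(\xi X+(1-\xi)Y)^{\alpha+\beta}}=X^{-\alpha}Y^{-\beta}.$$
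Applying it with $X=g_v(p_v+iq_v)$ and $Y=\bar X$ gives
$$L_{\mathcal C}^g(\Lambda,\theta(\sigma))=2^{-r_2}\operatorname{sg}(g)\operatorname{sgn}\det\Lambda\sum_{x\in K\cap C(\Lambda)}\Phi(x)\omega_{k,s}(x).\tag{9}$$

We count the cones by the degree argument of [DF, EF]. Let $K^+$ be the identity component of $K_{\mathbb R}^\times$. Extend $u^g$ affinely over each chamber and consider
$$(\mathfrak h/N\Pi)\times\mathbb R\longrightarrow gK^+/E,\qquad(m,\rho)\mapsto e^\rho u^g(m).$$
Orient the source so that $(m,\rho)\mapsto m+\rho\in K_{\mathbb R}$ is positive. By (b), the ratio of this map to $g\exp(m/N+\rho)$ has a bounded periodic logarithm. The two maps are therefore properly homotopic, and the second is a diffeomorphism of degree $\operatorname{sg}(g)$.

The local degree over a chamber $\sigma$ is $o(\sigma)\operatorname{sgn}\det u^g(\sigma)$. With these signs, the cones thus cover each $E$-orbit in $gK^+$ that avoids the walls with total multiplicity $\operatorname{sg}(g)$. Since $\Phi$ vanishes on the walls, (9) gives
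$$L_{\mathcal C}^g(D)=2^{-r_2}\sum_{x\in(K\cap gK^+)/E}\Phi(x)\omega_{k,s}(x).$$
Summing over $g$ proves $L_k(s,\Phi,D)=H_k(s,\Phi)$.

**The dual fan.** The function $\hat\Phi\omega_{k^*,1-s}$ is $E$-invariant. For $S\ne\mathcal C$, equation (8) and the vanishing just proved show that $L_S^*(D^*)$ vanishes on the whole line. It remains to evaluate $L_{\mathcal C}^*(D^*)$, and for this we take $\Re(1-s_v)$ large.

We use Hirose's subdivision lemma [H, §3.3], which holds in any vector space. Let $u_1,\dots,u_n$ be a basis. For each nonempty $\tau\subset\{1,\dots,n\}$ let $y(\tau)$ be a nonzero dual vector, orthogonal to the $u_j$ with $j\in\tau$ whenever $\tau$ is a proper subset. Then, modulo boundaries and degenerate cones,
$$(u_1,\dots,u_n)^*\equiv(-1)^{n-1}\sum_{\varpi\in\mathfrak S_n}\operatorname{sgn}(\varpi)\,\big(y(\tau_1^\varpi),\dots,y(\tau_n^\varpi)\big),\qquad\tau_j^\varpi=\varpi\{1,\dots,j\}.\tag{10}$$

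By (c), (d), (F3) and (10), we may replace $D^*$ by $(-1)^{n-1}$ times the barycentric subdivision of the torus labelled by $y$. In the term indexed by $g$, the homotopy principle then replaces $y$ by $y^g$.

By (b), formula (9) applies to the resulting cones with the angles $\theta(\sigma)^*$. The comparison map in the degree argument is now $g\iota^{-1}\exp(-m/N+\rho)$, which has degree $(-1)^{n-1}\operatorname{sg}(g)$. The two factors $(-1)^{n-1}$ cancel. Summing over $g$ gives $H_{k^*}(1-s,\hat\Phi)$. ∎

## 6. Proof of Theorem C

Extend $\chi$ by zero to the fractional ideals that are not integral or not prime to $\mathfrak m$. For a fractional ideal $\mathfrak b$, the function
$$\Phi_{\chi,\mathfrak b}(x)=\chi(x\mathfrak b)\,\omega_{k,\eta}(x)^{-1}$$
extends to a factorizable Schwartz–Bruhat function. Writing $L(z,\chi,[\mathfrak b])$ for the partial L-function of an ideal class, we have
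$$H_k(z+\eta,\Phi_{\chi,\mathfrak b})=[O_K^\times:E]\,N\mathfrak b^{z}L(z,\chi,[\mathfrak b]),\qquad\hat\Phi_{\chi,\mathfrak b}=c_\chi\,N\mathfrak b\;\Phi_{\bar\chi,\mathfrak{mdb}^{-1}}.$$
The first identity is immediate. The second is the standard Gauss sum computation at the finite places, as in [H, §4.1], and it defines $c_\chi$.

We smooth as in [CN] and [H, §4.2]. Omitting the index $\chi$, put
$$\Phi'_{\mathfrak b}=\Phi_{\mathfrak{bq}}-\chi(\mathfrak q)\Phi_{\mathfrak b}-\chi(\mathfrak p)N\mathfrak p\,\big(\Phi_{\mathfrak{bqp}^{-1}}-\chi(\mathfrak q)\Phi_{\mathfrak{bp}^{-1}}\big).$$
Let $\mathfrak b$ run over fixed representatives of the ideal classes. We require $p=N\mathfrak p$ and $q=N\mathfrak q$ to be prime to $\mathfrak{md}$, to these representatives, and to all generators of the cones in $T$. This excludes finitely many rational primes.

Write $O_\ell=O_K\otimes\mathbb Z_\ell$. Up to constants, the local factors of $\Phi'_{\mathfrak b}$ at $p$ and $q$ are
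$$1_{O_p}-p\,1_{\mathfrak pO_p}\qquad\text{and}\qquad1_{\mathfrak q^{-1}O_q}-1_{O_q}.$$
The first has integral zero on every line parallel to a generator $u_j$, because $u_j$ is a unit at $p$ and $O_K/\mathfrak p=\mathbb F_p$. On the support of the second we have $\operatorname{Tr}(xu_j^*)\notin\mathbb Z_q$, so it vanishes on the walls. Thus $\Phi'_{\mathfrak b}$ is regular for every cone in $T$.

Define
$$\begin{aligned}F(s)&=\frac1{[O_K^\times:E]}\sum_{\mathfrak b}N(\mathfrak{bq})^{-\langle s\rangle}L_k(s+\eta,\Phi'_{\mathfrak b},D),\\ F^*(s)&=\frac1{[O_K^\times:E]}\sum_{\mathfrak b}N(\mathfrak{bq})^{\langle s\rangle-1}L_{k^*}(s-\eta,\widehat{\Phi'_{\mathfrak b}},D^*).\end{aligned}\tag{11}$$
Theorem A shows that these functions are entire and gives assertions 2 and 3. Theorem B and the two identities above give assertion 1. If $\mathfrak p$ and $\mathfrak q$ are principal, the individual summands give the same statements for the partial L-functions.

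Finally, suppose that $\chi$ is not a power of the norm. Two functions $1-\chi(\mathfrak p)N\mathfrak p^{1-z}$ with different prime norms have at most one common zero $z_0$, since their periods are incommensurable. A Hecke character is determined by its values at almost all primes of degree one, so a third admissible prime gives a factor that is nonzero at $z_0$.

Choose three primes $\mathfrak q$ in the same way, with norms different from those already used. The nine resulting functions $\mathcal E_j$ have no common zero. They therefore generate the unit ideal in the ring of entire functions, say $\sum_jB_j\mathcal E_j=1$. The functions
$$\sum_jB_j(\langle s\rangle)F_j(s)\qquad\text{and}\qquad\sum_jB_j(1-\langle s\rangle)F_j^*(s)$$
satisfy assertions 1–3 with $\mathcal E=1$. ∎
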